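\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}

\newcommand{\mz}{Marcinkiewicz-Zygmund}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\poln}{\mathcal{P}_n}
\newcommand{\gn}{1-\tfrac{\gamma}{n}}
\newcommand{\br}{B_{1-\gamma/n}}
\newcommand{\cro}{C_{\gamma/n}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Gr\"ochenig and
Ortega-Cerd\`a on Marcinkiewicz-Zygmund families in the Bergman space
and the Hardy space of the disk. The proofs require no information
about the separation of the points, and all constants are explicit.
The argument for the Bergman space also works on the unit ball of
$\bC^d$.
\end{abstract}

\title[Short Proofs of Marcinkiewicz-Zygmund Inequalities]{Short Proofs
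of Marcinkiewicz-Zygmund Inequalities in Bergman and Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A \mz\ inequality compares the norm of a polynomial with a weighted sum
of finitely many of its values, with constants that do not depend on the
degree. Such inequalities are known in many settings, among them the
circle~\cite{OS07}, the sphere~\cite{Mar07}, and spaces of analytic
functions~\cite{GOC21,GOC22}. See~\cite{DKT26} for a recent survey.

Let $\cH$ be the Bergman space $A^2$ or the Hardy space $H^2$ of the
unit disk $\bD$, and let $\poln\subseteq\cH$ be the space of polynomials
of degree at most $n$. We write $k$ and $k_n$ for the reproducing
kernels of $\cH$ and $\poln$. Finite sets $\Lambda_n\subseteq\bD$ form a
\emph{\mz\ family} in $\cH$ with constants $A,B>0$ if, for every
sufficiently large $n$,
\begin{equation}\label{eq:mz}
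A\|p\|^2\le\sum_{\lambda\in\Lambda_n}
\frac{|p(\lambda)|^2}{k_n(\lambda,\lambda)}\le B\|p\|^2
\qquad\text{for all }p\in\poln .
\end{equation}
A set $\Lambda\subseteq\bD$ is a \emph{sampling set} for $\cH$ with
constants $A,B>0$ if
\begin{equation}\label{eq:samp}
A\|f\|^2\le\sum_{\lambda\in\Lambda}
\frac{|f(\lambda)|^2}{k(\lambda,\lambda)}\le B\|f\|^2
\qquad\text{for all }f\in\cH .
\end{equation}
Given $\gamma>0$, we split $\bD$ as in~\cite{GOC21} into a disk and an
annulus,
\[
\br=\{z:|z|<\gn\},\qquad \cro=\{z:\gn\le|z|<1\}.
\]

Gr\"ochenig and Ortega-Cerd\`a showed that in the Bergman space one can
pass from either notion to the other. The following is their main
theorem~\cite[Thm.~1.1]{GOC21}. Weak limits of sets are recalled in
Section~\ref{sec:limit}.

\begin{tm}\label{tm1}
(i) If $\Lambda$ is a sampling set for $A^2$ and $\gamma>0$ is
sufficiently small, then the truncations $\Lambda_n=\Lambda\cap\br$ form
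a \mz\ family in $A^2$.

(ii) Every weak limit of a \mz\ family in $A^2$, or of one of its
subsequences, is a sampling set for $A^2$.
\end{tm}

The proof in~\cite{GOC21} goes through the geometry of the points. It
uses estimates for $k_n$ on and near the diagonal, bounds for the number
of points in three kinds of regions, decompositions into uniformly
discrete sets, the submean-value property, and a lemma of
Seip~\cite{Seip93} on uniformly discrete sampling subsets.

Their second theorem~\cite[Thm.~1.2]{GOC21} produces \mz\ families in
the Hardy space from families on the unit circle $\bT$.

\begin{tm}\label{tm2}
Suppose that for every large $n$ the distinct points
$\zeta_{n,1},\dots,\zeta_{n,L_n}\in\bT$ satisfy
\begin{equation}\label{eq:torus}
A\|p\|_{H^2}^2\le\frac1n\sum_{j=1}^{L_n}|p(\zeta_{n,j})|^2
\le B\|p\|_{H^2}^2\qquad\text{for all }p\in\poln ,
\end{equation}
with $A,B>0$ independent of $n$. Then for every $\gamma>0$ and all radii
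$\rho_{n,j}\in[\gn,1)$ the sets
$\Lambda_n=\{\rho_{n,j}\zeta_{n,j}:1\le j\le L_n\}$ form a \mz\ family
in $H^2$.
\end{tm}

In~\cite{GOC21} the lower bound comes from an infinite iteration,
modeled on Duffin and Schaeffer~\cite{DS52}, in which zeros are
reflected and the polynomial is dilated. The upper bound is taken from
the proof of a Plancherel-P\'olya theorem in~\cite{OS07}. We know of no
other proofs of Theorems~\ref{tm1} and~\ref{tm2}; the analogue of
Theorem~\ref{tm1} for Fock space~\cite{GOC22} is proved by the same
strategy as the original.

In this paper we prove both theorems from first principles, with one
observation for each assertion.

For Theorem~\ref{tm1}(i) we apply the upper sampling inequality to
$z^mp$, where $m$ is about $n/(4\gamma)$. The factor $z^m$ is bounded
below on $\cro$, but it makes the Bergman norm small. Hence the samples
of $p$ in $\cro$ can be discarded.

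For Theorem~\ref{tm1}(ii) we take the limit before making any estimate.
The sums in \eqref{eq:mz} are integrals against measures of bounded
mass. A limit measure inherits both inequalities, and two test functions
identify it.

For Theorem~\ref{tm2} we show that, on an annulus, $|p|$ is enclosed
along every ray by the values of a single polynomial $q$ of the same
degree on the two boundary circles. This statement is multiplicative,
so only linear factors need to be checked. It yields the lower and the
upper bound together.

Several ideas are borrowed. The plan for Theorem~\ref{tm1}(i), namely to
subtract the contribution of $\cro$ and to compare $k_n$ with $k$ on
$\br$, is that of~\cite{GOC21}. Monomials and reproducing kernels also
serve there as test functions. Weak limits of sampling measures were
studied by Luecking~\cite[Thm.~1]{Lue00} and by Korhonen and
R\"atty\"a~\cite[Thm.~11]{KR17}, under a uniform Carleson condition for
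the whole space. The idea of comparing a function with one whose zeros
have been moved comes from~\cite{DS52,GOC21}, and explicit bounds for
the corresponding perturbation of exponential frames can be found
in~\cite{ZBP06}. None of the results of these papers is used below.

The shorter proofs give somewhat more. In Theorem~\ref{tm1}(i) every
$\gamma\le A/(32B)$ is admissible. Moreover, Theorem~\ref{tm1} holds on
the unit ball of $\bC^d$, as was expected in~\cite{GOC21}.

Section~2 deals with the Bergman space and Section~3 with the Hardy
space. The two sections are independent. In each of them $\|\cdot\|$,
$k$, and $k_n$ refer to the space named in the title.

\section{Bergman space}

\subsection{Basic facts}
The norm of $f(z)=\sum_j a_jz^j$ in $A^2$ is given by
\[
\|f\|^2=\frac1\pi\int_\bD|f(z)|^2\,dz=\sum_{j=0}^\infty\frac{|a_j|^2}{j+1},
\]
where $dz$ denotes area measure. Multiplication by $z^m$ changes the
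$j$-th term of this sum by the factor $\frac{j+1}{j+m+1}$, which is
nondecreasing in $j$. Therefore
\begin{equation}\label{eq:shift}
\|z^mp\|^2\le\frac{n+1}{n+m+1}\,\|p\|^2
\qquad\text{for all }p\in\poln,\ m\ge0 .
\end{equation}
This inequality controls the samples near the boundary.

\begin{lemma}\label{tail}
Let $\Lambda\subseteq\bD$ satisfy the upper inequality in
\eqref{eq:samp}. If $0<\gamma<1$, $n\ge1$, and $p\in\poln$, then
\[
\sum_{\lambda\in\Lambda\cap\cro}\frac{|p(\lambda)|^2}{k(\lambda,\lambda)}
\le16\gamma B\,\|p\|^2 .
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor n/(4\gamma)\rfloor$. For $\lambda\in\cro$, Bernoulli's
inequality gives $|\lambda|^{2m}\ge1-2m\gamma/n\ge\frac12$. Furthermore
$\frac{n+1}{n+m+1}\le\frac{2n}{m+1}\le8\gamma$. Thus, by
\eqref{eq:samp} and \eqref{eq:shift},
\[
\sum_{\lambda\in\Lambda\cap\cro}\frac{|p(\lambda)|^2}{k(\lambda,\lambda)}
\le2\sum_{\lambda\in\Lambda}\frac{|\lambda^mp(\lambda)|^2}{k(\lambda,\lambda)}
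\le2B\|z^mp\|^2\le16\gamma B\,\|p\|^2 . \qedhere
\]
\end{proof}

\subsection{The kernels on the diagonal}
The functions $\sqrt{j+1}\,z^j$ form an orthonormal basis of $A^2$, so
\[
k_n(z,z)=\sum_{j=0}^n(j+1)|z|^{2j}
\quad\text{increases to}\quad
k(z,z)=\frac1{(1-|z|^2)^2}.
\]

\begin{lemma}\label{kernel}
If $z\in\br$, then
\[
(1-e^{-\gamma})^2\,k(z,z)\le k_n(z,z)\le k(z,z).
\]
\end{lemma}

\begin{proof}
There are $j+1$ pairs of nonnegative integers with sum $j$. Hence
\[
k_n(z,z)\ge\Big(\sum_{0\le i\le n/2}|z|^{2i}\Big)^2
\ge\Big(\frac{1-|z|^n}{1-|z|^2}\Big)^2 ,
\]
and $|z|^n\le(\gn)^n\le e^{-\gamma}$.
\end{proof}

\subsection{From sampling sets to \mz\ families}
The following is a quantitative form of Theorem~\ref{tm1}(i).

\begin{tm}\label{samptomz}
Let $\Lambda$ be a sampling set for $A^2$ with constants $A,B$, and let
$0<\gamma\le A/(32B)$. Then the sets $\Lambda_n=\Lambda\cap\br$ are
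finite, and for all $n\ge1$ and $p\in\poln$
\[
\frac A2\,\|p\|^2\le\sum_{\lambda\in\Lambda_n}
\frac{|p(\lambda)|^2}{k_n(\lambda,\lambda)}
\le\frac{B}{(1-e^{-\gamma})^2}\,\|p\|^2 .
\]
\end{tm}

\begin{proof}
The choice $f=1$ in \eqref{eq:samp} shows that
$\sum_{\lambda\in\Lambda}k(\lambda,\lambda)^{-1}\le B$, so each
$\Lambda_n$ is finite. Since $16\gamma B\le A/2$, Lemma~\ref{tail} and
\eqref{eq:samp} give
\[
\frac A2\,\|p\|^2\le\sum_{\lambda\in\Lambda_n}
\frac{|p(\lambda)|^2}{k(\lambda,\lambda)}\le B\|p\|^2 .
\]
Now replace $k$ by $k_n$ with the help of Lemma~\ref{kernel}.
\end{proof}

\subsection{From \mz\ families to sampling sets}\label{sec:limit}
A relatively closed set $\Lambda\subseteq\bD$ is the \emph{weak limit}
of the sets $\Lambda_n$ if, for every compact disk $K\subseteq\bD$, the
Hausdorff distance between $(\Lambda_n\cap K)\cup\partial K$ and
$(\Lambda\cap K)\cup\partial K$ tends to zero.\footnote{Closedness is no
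restriction. If an arbitrary set $\Lambda$ has this property, then so
has its closure in $\bD$. By Theorem~\ref{mztosamp} the closure is a
sampling set, hence discrete, hence equal to $\Lambda$.}
For a disk $K$ with center $w$ and radius $\epsilon$ this implies
\[
\min\{\dist(w,\Lambda_n),\epsilon\}\to\min\{\dist(w,\Lambda),\epsilon\}.
\]
We need only the following two consequences.
\begin{itemize}
\item[(a)] Every $w\in\Lambda$ is a limit of points
$\lambda_n\in\Lambda_n$.
\item[(b)] Every $w\in\bD\setminus\Lambda$ has a neighborhood that is
disjoint from $\Lambda_n$ for all large $n$.
\end{itemize}

\begin{tm}\label{mztosamp}
Let $(\Lambda_n)$ be a \mz\ family in $A^2$ with constants $A,B$, and
let $\Lambda$ be the weak limit of a subsequence. Then $\Lambda$ is a
sampling set for $A^2$ with constants $A/B$ and $B$.
\end{tm}

\begin{proof}
\textbf{Step 1.} \emph{The limit measure.} Let $n$ run through the given
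subsequence and set
$\mu_n=\sum_{\lambda\in\Lambda_n}k_n(\lambda,\lambda)^{-1}\delta_\lambda$.
By \eqref{eq:mz} with $p=1$, the mass of $\mu_n$ is at most $B$ for
large $n$. A further subsequence therefore converges, in the weak-$*$
topology of $C(\overline\bD)^*$, to a finite positive measure $\mu$ on
the closed disk. A fixed polynomial belongs to $\poln$ for all large
$n$, so \eqref{eq:mz} gives
\begin{equation}\label{eq:mu}
A\|p\|^2\le\int_{\overline\bD}|p|^2\,d\mu\le B\|p\|^2
\qquad\text{for every polynomial }p .
\end{equation}

\textbf{Step 2.} \emph{The measure $\mu$ is concentrated on $\Lambda$.}
Taking $p=z^m$ in \eqref{eq:mu}, we find $\mu(\bT)\le B/(m+1)$ for all
$m$, so $\mu(\bT)=0$. By (b), $\mu$ vanishes near every point of
$\bD\setminus\Lambda$, so $\mu(\bD\setminus\Lambda)=0$.

\textbf{Step 3.} \emph{For every $w\in\Lambda$,}
\begin{equation}\label{eq:atoms}
\frac1{k(w,w)}\le\mu(\{w\})\le\frac B{k(w,w)} .
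\end{equation}
Indeed, with $\lambda_n\to w$ as in (a), we have
$\mu_n\ge k(\lambda_n,\lambda_n)^{-1}\delta_{\lambda_n}$, and in the
limit $\mu\ge k(w,w)^{-1}\delta_w$. Next, \eqref{eq:mu} with
$p=k_N(\cdot,w)$ gives $\mu(\{w\})\,k_N(w,w)^2\le B\,k_N(w,w)$. The
second inequality follows as $N\to\infty$.

\textbf{Step 4.} \emph{Conclusion.} Since $\mu$ is finite, $\Lambda$ is
countable by \eqref{eq:atoms}. Thus
$\mu=\sum_{\lambda\in\Lambda}\mu(\{\lambda\})\delta_\lambda$ by Step~2.
Write $S(f)=\sum_{\lambda\in\Lambda}|f(\lambda)|^2/k(\lambda,\lambda)$.
Then $S(p)\le\int|p|^2d\mu\le B\,S(p)$ by \eqref{eq:atoms}, and
\eqref{eq:mu} yields
\[
\frac AB\,\|p\|^2\le S(p)\le B\|p\|^2
\qquad\text{for every polynomial }p .
\]
The Taylor polynomials of $f\in A^2$ converge to $f$ in norm and
pointwise, so $S(f)\le B\|f\|^2$ by Fatou's lemma. Hence the seminorm
$S^{1/2}$ is continuous on $A^2$, and the lower bound extends to $f$ as
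well.
\end{proof}

This completes the proof of Theorem~\ref{tm1}.

\subsection{The unit ball}
Let $\bB$ be the unit ball of $\bC^d$ with normalized volume measure
$v$, and let $\poln$ now consist of the polynomials of total degree at
most $n$. All definitions carry over, with balls in place of disks. The
kernel of $A^2(\bB)$ is $k(z,w)=(1-\langle z,w\rangle)^{-d-1}$,
see~\cite[Sec.~3.1]{Rud80}. Homogeneous polynomials of different degrees
are orthogonal on every sphere centered at $0$, so
$k_n(z,z)=\sum_{j=0}^n\binom{j+d}{d}|z|^{2j}$.

\begin{tm}
Theorem~\ref{tm1} holds for $A^2(\bB)$, and in part (i) every
$0<\gamma\le A/(32B)$ is admissible.
\end{tm}

\begin{proof}
The dimension entered only in the multiplication by $z^m$ and in
Lemma~\ref{kernel}. Let $\nu$ be a positive measure on $\overline\bB$
such that $\int|p|^2d\nu\le B\|p\|^2$ for all polynomials. Since
$|z|^{2m}=\sum_{|\alpha|=m}\frac{m!}{\alpha!}|z^\alpha|^2$, we have
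\[
\int|z|^{2m}|p|^2\,d\nu\le B\int_\bB|z|^{2m}|p|^2\,dv
\le B\,\frac{n+d}{n+m+d}\,\|p\|^2\qquad\text{for }p\in\poln .
\]
The last step is an integration in polar coordinates, in which the
homogeneous part of degree $j$ picks up the factor $\frac{j+d}{j+m+d}$.
With $\nu=\sum_{\lambda\in\Lambda}k(\lambda,\lambda)^{-1}\delta_\lambda$
this proves Lemma~\ref{tail} for $n\ge d$, because then
$\frac{n+d}{n+m+d}\le\frac{2n}{m+1}$. With $\nu=\mu$, $p=1$, and
$m\to\infty$, it proves $\mu(\partial\bB)=0$ in Step~2 above.

Finally, $\binom{j+d}{d}$ is the number of $(d+1)$-tuples of nonnegative
integers with sum $j$. For $|z|<\gn$ it follows that
\[
k_n(z,z)\ge\Big(\sum_{0\le i\le n/(d+1)}|z|^{2i}\Big)^{d+1}
\ge\big(1-e^{-2\gamma/(d+1)}\big)^{d+1}k(z,z),
\]
and this replaces Lemma~\ref{kernel}. The remaining steps are unchanged.
\end{proof}

\section{Hardy space}

\subsection{Basic facts}
In $H^2$ the norm of $f(z)=\sum_ja_jz^j$ is given by
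\[
\|f\|^2=\int_0^1|f(e^{2\pi it})|^2\,dt=\sum_{j=0}^\infty|a_j|^2 .
\]
Consequently the dilates $q_s(z)=q(sz)$ of a polynomial $q\in\poln$
satisfy
\begin{equation}\label{eq:dil}
\|q_R\|\le(R/r)^n\|q_r\|\qquad\text{for }0<r\le R .
\end{equation}
The diagonal of the kernel of $\poln$ is $k_n(z,z)=\sum_{j=0}^n|z|^{2j}$.
It is defined on all of $\bC$, so \eqref{eq:mz} also makes sense for
points outside $\bD$. If $n\ge2\gamma$, then $(\gn)^n\ge e^{-2\gamma}$,
and a termwise estimate gives
\begin{equation}\label{eq:hker}
e^{-4\gamma}\,n\le k_n(z,z)\le2e^{4\gamma}\,n
\qquad\text{for }\gn\le|z|\le(\gn)^{-1}.
\end{equation}

\subsection{From the circle to an annulus}
We prove Theorem~\ref{tm2} in the more general form
of~\cite[Thm.~3.2]{GOC21}, in which the points may lie on either side of
the circle.

\begin{tm}\label{hardy}
Let the points $\zeta_{n,j}\in\bT$ be as in Theorem~\ref{tm2}, and set
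$\lambda_{n,j}=\rho_{n,j}\zeta_{n,j}$.

(i) Fix $n$ for which \eqref{eq:torus} holds. If $0<r\le1\le R$ and
$\rho_{n,j}\in[r,R]$ for all $j$, then for all $p\in\poln$
\begin{equation}\label{eq:pert}
\Big(\frac rR\Big)^{2n}A\,\|p\|^2\le
\frac1n\sum_{j=1}^{L_n}|p(\lambda_{n,j})|^2
\le\Big(\frac Rr\Big)^{2n}B\,\|p\|^2 .
\end{equation}

(ii) If $\gamma>0$ and $\gn\le\rho_{n,j}\le(\gn)^{-1}$ for all large $n$
and all $j$, then the sets $\Lambda_n=\{\lambda_{n,j}:1\le j\le L_n\}$
form a \mz\ family in $H^2$ with constants $\frac12e^{-12\gamma}A$ and
$e^{12\gamma}B$.
\end{tm}

Both bounds come from the following pointwise comparison.

\begin{lemma}\label{enclose}
Let $0<r\le R$. For every $p\in\poln$ there is a $q\in\poln$ such that
\begin{equation}\label{eq:enclose}
|q(r\zeta)|\le|p(\rho\zeta)|\le|q(R\zeta)|
\qquad\text{for all }\zeta\in\bT,\ \rho\in[r,R].
\end{equation}
\end{lemma}

\begin{proof}
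For constant $p$ take $q=p$. Inequalities of the form \eqref{eq:enclose}
can be multiplied, and they persist when the variable of both $p$ and
$q$ is rotated. So it suffices to find a linear $q$ for $p(z)=z-a$ with
$a\ge0$.

Let $\delta=\dist(a,[r,R])$, and let $q$ be the real linear polynomial
with
\[
q(r)=\delta,\qquad q(-r)=-(r+a).
\]
Its slope is at least $1$, because $a+\delta\ge r$. Hence, for
$\rho\in[r,R]$,
\begin{gather*}
|q(r)|=\delta\le|\rho-a|\le\delta+(R-r)\le|q(R)|,\\
|q(-r)|=r+a\le\rho+a\le R+a\le|q(-R)|.
\end{gather*}
This is \eqref{eq:enclose} for $\zeta=1$ and $\zeta=-1$. For real $b,c$
we have $|b\zeta+c|^2=b^2+c^2+2bc\operatorname{Re}\zeta$, so the squares
of the three terms in \eqref{eq:enclose} are affine functions of
$\operatorname{Re}\zeta\in[-1,1]$. The inequalities hold at both
endpoints of this interval, and therefore for all $\zeta\in\bT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hardy}]
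(i) Given $p\in\poln$, choose $q$ as in Lemma~\ref{enclose}. We square
\eqref{eq:enclose} at $\zeta=\zeta_{n,j}$, $\rho=\rho_{n,j}$, sum over
$j$, and apply \eqref{eq:torus} to $q_r$ and to $q_R$. The result is
\[
A\|q_r\|^2\le\frac1n\sum_{j=1}^{L_n}|p(\lambda_{n,j})|^2\le B\|q_R\|^2 .
\]
The case $\rho=1$ of \eqref{eq:enclose} shows that
$\|q_r\|\le\|p\|\le\|q_R\|$. Together with \eqref{eq:dil} this gives
$\|q_r\|\ge(r/R)^n\|p\|$ and $\|q_R\|\le(R/r)^n\|p\|$, and
\eqref{eq:pert} follows.

(ii) For large $n\ge2\gamma$ take $r=\gn$ and $R=1/r$, so that
$(R/r)^{2n}\le e^{8\gamma}$. Then combine \eqref{eq:pert} with
\eqref{eq:hker}.
\end{proof}

\noindent\textbf{Example.} The exponent $2n$ in \eqref{eq:pert} cannot
be lowered. The $(n+1)$-th roots of unity satisfy \eqref{eq:torus} with
$A=B=(n+1)/n$. For these points and $p(z)=z^n$, the left inequality in
\eqref{eq:pert} is an equality when $R=1$ and all $\rho_{n,j}=r$. The
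right one is an equality when $r=1$ and all $\rho_{n,j}=R$.

\begin{thebibliography}{99}

\bibitem{DKT26} F.~Dai, E.~Kosov, and V.~Temlyakov.
A survey of sampling discretization of integral and uniform norms.
arXiv:2603.02459, 2026.

\bibitem{DS52} R.~J. Duffin and A.~C. Schaeffer.
A class of nonharmonic Fourier series.
\emph{Trans. Amer. Math. Soc.}, 72:341--366, 1952.

\bibitem{GOC21} K.~Gr\"ochenig and J.~Ortega-Cerd\`a.
Marcinkiewicz-Zygmund inequalities for polynomials in Bergman and Hardy
spaces. \emph{J. Geom. Anal.}, 31, 2021. Theorem numbers refer to
arXiv:2005.14176.

\bibitem{GOC22} K.~Gr\"ochenig and J.~Ortega-Cerd\`a.
Marcinkiewicz-Zygmund inequalities for polynomials in Fock space.
\emph{Math. Z.}, 302, 2022. arXiv:2109.11825.

\bibitem{KR17} T.~Korhonen and J.~R\"atty\"a.
Zero sequences, factorization and sampling measures for weighted Bergman
spaces. arXiv:1709.09956, 2017.

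\bibitem{Lue00} D.~H. Luecking.
Sampling measures for Bergman spaces on the unit disk.
\emph{Math. Ann.}, 316:659--679, 2000.

\bibitem{Mar07} J.~Marzo.
Marcinkiewicz-Zygmund inequalities and interpolation by spherical
harmonics. \emph{J. Funct. Anal.}, 250:559--587, 2007.

\bibitem{OS07} J.~Ortega-Cerd\`a and J.~Saludes.
Marcinkiewicz-Zygmund inequalities.
\emph{J. Approx. Theory}, 145:237--252, 2007.

\bibitem{Rud80} W.~Rudin.
\emph{Function Theory in the Unit Ball of $\bC^n$}.
Springer, New York, 1980.

\bibitem{Seip93} K.~Seip.
Beurling type density theorems in the unit disk.
\emph{Invent. Math.}, 113:21--39, 1993.

\bibitem{ZBP06} H.~Zhong, A.~Boivin, and T.~M. Peters.
Explicit bounds of complex exponential frames.
\emph{J. Inequal. Appl.}, Art. ID 38173, 2006.

\end{thebibliography}

\end{document}
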